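\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Eisenstein integers and the local-global principle]
{Descent over the Eisenstein integers and plane curves which violate the local-global principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n = 5$ and for each $n \geq 7$,
Hirakawa constructed explicit non-singular plane curves of degree $n$
which violate the local-global principle
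and represent infinitely many geometric isomorphism classes.
His proof uses the theorem of Heath-Brown and Moroz on prime values of cubic polynomials,
together with units and class numbers of pure cubic fields.
We give a short proof of both of his main theorems which needs none of these.
It treats all degrees at once,
by unique factorization in the ring of Eisenstein integers
and one application of the Chebotarev density theorem.
It also removes the hypotheses on the cubic field.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Hasse and Minkowski,
a conic over $\Q$ has a rational point
as soon as it has a point over $\R$ and over every $p$-adic field $\Q_{p}$.
A curve for which this implication fails is said to violate the local-global principle.
The best known plane curve of this kind is Selmer's cubic $3X^{3}+4Y^{3} = 5Z^{3}$ \cite{Selmer}.
Fujiwara \cite{Fujiwara} found a quintic example,
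and Fujiwara and Sudo \cite{FS} carried his method to further odd degrees.
Explicit families were later given by Poonen \cite{Poonen} in degree $3$
and by Nguyen \cite{Nguyen1,Nguyen2} in even degrees.

Building on joint work with Shimizu \cite{HS},
Hirakawa proved the following two theorems,
which between them cover $n = 5$ and all $n \geq 7$.
In both, $\alpha+\beta P^{1/3}+\gamma P^{2/3} > 1$ with $\alpha, \beta, \gamma \in \Z$
denotes the fundamental unit of $\Q(P^{1/3})$.

\begin{theorem}[{\cite[Theorem 1.7]{Hirakawa}}] \label{even}
Let $P = 2u$, where $u \not\equiv \pm 4 \bmod 9$ is odd and square-free.
Assume that $2 \mid \beta$ and that $\Q(P^{1/3})$ has odd class number.
Fix an even $n \geq 8$ and an odd $m$ with $3 \leq m < n$.
Then infinitely many tuples $((b_{j}, c_{j}))_{1 \leq j \leq (n-6)/2}$ of pairs of integers
admit infinitely many primes $l$, each with infinitely many $(b_{0}, c_{0}) \in \Z^{2}$, for which
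\[
	(X^{3}+P^{2}Y^{3})(b_{0}X^{3}+lc_{0}Y^{3})
	\prod_{j = 1}^{(n-6)/2} (b_{j}^{2}X^{2}+b_{j}c_{j}XY+c_{j}^{2}Y^{2}) = l^{m}Z^{n}
\]
is non-singular and violates the local-global principle.
These curves represent infinitely many geometric isomorphism classes.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.8]{Hirakawa}}] \label{odd}
Let $p$ be a prime divisor of an odd integer $n \geq 5$,
and let $P \in \{ p, 2p \}$ satisfy $P \not\equiv \pm 1 \bmod 9$.
Put $\iota = 2$ if $p \mid \beta$ and $p \nmid \gamma$, and $\iota = 1$ otherwise.
Then infinitely many tuples $((b_{j}, c_{j}))_{1 \leq j \leq (n-3)/2}$ of pairs of integers
admit infinitely many integers $L$ for which
\[
	(X^{3}+P^{\iota}Y^{3})
	\prod_{j = 1}^{(n-3)/2} (b_{j}^{2}X^{2}+b_{j}c_{j}XY+c_{j}^{2}Y^{2}) = LZ^{n}
\]
is non-singular and violates the local-global principle.
These curves represent infinitely many geometric isomorphism classes.
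\end{theorem}

The proofs in \cite{Hirakawa,HS} follow Fujiwara in making a descent on the first factor,
say $X^{3}+aY^{3}$.
To keep this factor coprime to the quadratic ones,
they require every $ab_{j}^{3}+c_{j}^{3}$ to be prime,
and so they depend on the sieve theorem of Heath-Brown and Moroz \cite{HBM}.
The resulting equation $x^{3}+ay^{3} = Lz^{n}$ is then studied in $\Q(a^{1/3})$.
This involves a division into cases according to the fundamental unit and,
for odd $n$, class number bounds and an explicit P\'olya--Vinogradov inequality.

In this article, we show that all of these steps can be dropped
if the descent is made on one of the quadratic factors.
We fix the following data throughout:
\begin{itemize}
\item a positive integer $a$ which is not a cube;
\item an integer $n$ with $n = 5$ or $n \geq 7$;
\item an integer $m$ with $1 \leq m < n$, where $m \geq 2$ if $n$ is even.
\end{itemize}
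We consider the plane curves
\begin{equation} \label{curve}
	C \colon \quad (X^{3}+aY^{3}) \, B(X, Y) \prod_{j = 1}^{k} (X^{2}+c_{j}XY+c_{j}^{2}Y^{2}) = l^{m}Z^{n},
\end{equation}
where
\[
	(k, B) =
	\begin{cases}
	((n-3)/2, \ 1) & \text{if $n$ is odd,} \\
	((n-6)/2, \ b_{0}X^{3}+lc_{0}Y^{3}) & \text{if $n$ is even.}
	\end{cases}
\]
Call a positive integer $c$ \emph{admissible}
if some prime $r \equiv 2 \bmod 3$ with $r \nmid an$ divides $c^{3}+a$ exactly once.

\begin{theorem}[Main theorem] \label{main}
For all $a, n, m$ as above, the following hold.
\begin{enumerate}
\item[(i)]
There are infinitely many admissible integers.

\item[(ii)]
Let $c_{1}, \dots, c_{k}$ be distinct positive integers with $c_{1}$ admissible.
Then, for every $l$ in a set of primes of positive density
(and, if $n$ is even, for infinitely many pairs of coprime integers $(b_{0}, c_{0})$ depending on $l$),
the curve \eqref{curve} is non-singular and violates the local-global principle.

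\item[(iii)]
Among the curves in {\rm (ii)},
each geometric isomorphism class occurs for only finitely many values of $c_{1}$.
\end{enumerate}
\end{theorem}

The integers $P^{2}$ and $P^{\iota}$ above are positive and are not cubes.
Taking them for $a$, with $b_{j} = 1$ for $j \geq 1$ and $L = l^{m}$, we get the following.

\begin{corollary}
Theorems \ref{even} and \ref{odd} hold.
They remain true without the assumptions on $\beta$, on the class number and on residues modulo $9$,
for both values of $\iota$, and for odd primes $p$ not dividing $n$.
\end{corollary}

The variant \cite[Theorem 5.2]{Hirakawa} is the case $a = P$, $m = 2$.
As in \cite{Hirakawa}, the proof yields an algorithm which lists as many explicit curves as desired.

The idea is as follows.
Let $\omega = e^{2\pi i/3}$.
At a rational point $[x : y : z]$ with $x, y$ coprime integers,
the number $x-c_{1}\omega y$ is an $n$-th power in $\Z[\omega]$
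up to divisors of an integer $D$ which does not depend on $l$.
We make no attempt to control the factorization of $D$.
Instead, we choose $l$ afterwards, so that all divisors of $D$ are $n$-th powers modulo $l$.
The equation determines $x/y$ modulo $l$,
and we arrange that this value prevents $x-c_{1}\omega y$ from being an $n$-th power modulo $l$.

Several ingredients come from earlier work.
The shape of the curves is that of \cite{Fujiwara,HS,Hirakawa},
and the argument for local solubility away from $3a$ is Fujiwara's.
The use of the coefficient $lc_{0}$ and of a linear relation between $b_{0}$ and $c_{0}$
is adapted from \cite[Lemma 2.3]{Hirakawa},
and the proof of (iii) is a version of \cite[Lemma 4.1]{HS}.
Descent by a factorization over a small number field is a standard tool for individual curves;
see for instance \cite{SS}.
Chebotarev's theorem is used by Clark \cite{Clark} and Watson \cite{Watson} to find locally soluble twists;
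there, rational points are excluded by the finiteness of the set of rational points of a quotient curve
or by the $abc$ conjecture.
A footnote in \cite[\S4]{Hirakawa} observes that Chebotarev's theorem could also supply the primes $l$ of that paper,
while \cite{HBM} remains essential for the choice of the $(b_{j}, c_{j})$.
Finally, our Frobenius element is complex conjugation composed with a Kummer automorphism,
a device familiar from Kolyvagin's choice of auxiliary primes (cf.\ \cite{Gross}).

The article is organized as follows.
In \S2, we give conditions on the parameters under which \eqref{curve} violates the local-global principle.
In \S3, we deduce Theorem \ref{main} from the existence of suitable primes $l$ (Theorem \ref{primes}),
which is proved in \S4.
In \S5, we work out examples of degrees $5$ and $8$.

\section{Construction from power residues in $\Z[\omega]$}

Let $c_{1}, \dots, c_{k}$ be distinct positive integers, and set
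\[
	c = c_{1}, \qquad
	N = 3an^{2}, \qquad
	D = 3c(c^{3}+a) \prod_{j = 2}^{k} (c^{3}-c_{j}^{3}) \neq 0.
\]
Write $A = X^{3}+aY^{3}$ and $Q_{j} = X^{2}+c_{j}XY+c_{j}^{2}Y^{2}$,
so that the left-hand side of \eqref{curve} is $F = ABQ_{1} \cdots Q_{k}$.
The additive valuation at a prime $\pi$ is denoted by $v_{\pi}$.

Let $l \equiv -1 \bmod 3n$ be a prime.
Then $\Z[\omega]/(l)$ is the field $\F_{l^{2}}$,
and there is a unique $t \in \F_{l}$ with $t^{3} = -a$.
Since $\F_{l}^{\times}$ consists of the $(l+1)$-th powers in $\F_{l^{2}}^{\times}$ and $n \mid l+1$,
\begin{equation} \label{rational}
	\text{every rational integer is an $n$-th power in $\F_{l^{2}}$.}
\end{equation}

\begin{proposition} \label{recipe}
Suppose that the prime $l$ (and the integers $b_{0}, c_{0}$ if $n$ is even) satisfy the following conditions:
\begin{enumerate}
\item $l \equiv -1 \bmod 3n$ and $l \nmid ac_{1} \cdots c_{k}$.
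\item Every divisor of $D$ in $\Z[\omega]$, the units included, is an $n$-th power in $\F_{l^{2}}$.
\item $t-c\omega$ is not an $n$-th power in $\F_{l^{2}}$.
\item If $n$ is even, then $c^{3}b_{0}+lc_{0} = 1$ and $l \nmid c_{0}$.
\item $l \equiv -1 \bmod N$, and if $n$ is even, then $b_{0} \equiv l^{m} \bmod N$.
\end{enumerate}
Then $C$ is non-singular and violates the local-global principle.
\end{proposition}

The proposition is the conjunction of the next three lemmas.
Note that (4) implies $l \nmid b_{0}$.

\begin{lemma}[non-singularity] \label{smooth}
Under the conditions {\rm (1)} and {\rm (4)}, the curve $C$ is non-singular.
\end{lemma}

\begin{proof}
A singular point has $Z = 0$ and gives a multiple root of $F$.
The roots of $F(T, 1)$ are the three cube roots of $-a$,
the two non-real cube roots of each $c_{j}^{3}$,
and, for even $n$, the three cube roots of $-lc_{0}/b_{0}$.
The integers $-a, c_{1}^{3}, \dots, c_{k}^{3}$ are distinct and prime to $l$,
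whereas $v_{l}(lc_{0}/b_{0}) = 1$.
Hence $F$ has $n$ distinct roots.
\end{proof}

\begin{lemma}[local solubility] \label{local}
The curve $C$ has a point over $\R$,
and over $\Q_{q}$ for each prime $q$ such that $q \equiv 1 \bmod 3$ or $q \nmid 3a$.
Under the condition {\rm (5)}, it also has a point over $\Q_{q}$ for each prime $q \mid 3a$.
\end{lemma}

\begin{proof}
A root of $F$ gives a point with $Z = 0$.
The form $A$ has a real root.
If $q \equiv 1 \bmod 3$, then $Q_{1}$ has a root over $\Q_{q}$.
If $q \equiv 2 \bmod 3$ and $q \nmid a$,
then $A$ has a root over $\Q_{q}$, because cubing is bijective on $\Z_{q}^{\times}$.

Now let $q \mid 3a$.
Then $qn^{2} \mid N$, so every element of $1+N\Z_{q}$ is an $n$-th power by Hensel's lemma.
By (5), the number $F(1, 0)/l^{m}$ lies in $1+N\Z_{q}$ if $n$ is even,
and in $\pm(1+N\Z_{q})$ if $n$ is odd.
In both cases it equals $z^{n}$ for some $z \in \Q_{q}$, and $[1 : 0 : z]$ lies on $C$.
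\end{proof}

\begin{lemma}[global unsolubility] \label{global}
Under the conditions {\rm (1)--(4)}, the curve $C$ has no rational point.
\end{lemma}

\begin{proof}
Let $[x : y : z] \in C(\Q)$.
Then $(x, y) \neq (0, 0)$, so we may take $x, y$ to be coprime integers.
Since $l^{m}z^{n} \in \Z$ and $m < n$, we have $z \in \Z$, and thus $l^{m} \mid F(x, y)$.

We first determine $x/y$ modulo $l$.
By (1), each $Q_{j}$ is irreducible modulo $l$, so $l \nmid Q_{j}(x, y)$.
Suppose that $l \mid B(x, y)$.
Then $n$ is even, $l \mid x$, and $l \nmid y$.
This gives $v_{l}(B(x, y)) = 1$ and $l \nmid A(x, y)$,
hence $v_{l}(F(x, y)) = 1 < m$, which is impossible.
Therefore $l \mid A(x, y)$, that is,
\begin{equation} \label{residue}
	l \nmid y \quad \text{and} \quad x \equiv ty \bmod l.
\end{equation}

Next, put $w = x-c\omega y$, so that $Q_{1}(x, y) = w\overline{w}$ and $w$ is prime to $l$.
Let $\pi$ be a prime element of $\Z[\omega]$ with $\pi \mid w$ and $\pi \nmid D$.
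Then $\pi \nmid y$, as $x$ and $y$ are coprime.
Modulo $\pi$, we have $x \equiv c\omega y$, hence
\begin{gather*}
	\overline{w} \equiv \sqrt{-3}\, cy, \qquad
	A(x, y) \equiv (c^{3}+a)y^{3}, \\
	(x-c_{j}y)Q_{j}(x, y) \equiv (c^{3}-c_{j}^{3})y^{3} \quad (2 \leq j \leq k),
\end{gather*}
and, for even $n$, $B(x, y) \equiv (c^{3}b_{0}+lc_{0})y^{3} = y^{3}$.
None of these is divisible by $\pi$.
Consequently
\[
	v_{\pi}(w) = v_{\pi}(F(x, y)) = n v_{\pi}(z).
\]
By unique factorization, $w$ is an $n$-th power times a product of divisors of $D$.
By (2), it is therefore an $n$-th power in $\F_{l^{2}}$.
But \eqref{residue} gives $w = y(t-c\omega)$ in $\F_{l^{2}}$,
and $y$ is a non-zero $n$-th power there by \eqref{rational}.
This contradicts (3).
\end{proof}

\section{Reduction to the choice of the prime $l$}

We keep the notation of \S2.
The integers $N$ and $D$ do not involve $l$, $b_{0}$ or $c_{0}$.

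\begin{theorem} \label{primes}
If $c$ is admissible,
then there is a set of primes $l \equiv -1 \bmod N$ of positive density
which satisfy the conditions {\rm (2)} and {\rm (3)} of Proposition \ref{recipe}.
\end{theorem}

The proof is given in \S4.

\begin{proof}[Proof of Theorem \ref{main} under Theorem \ref{primes}]
(i)
The integer $3an-1$ has a prime divisor $r \equiv 2 \bmod 3$, and $r \nmid an$.
Cubing is bijective on $(\Z/r^{2}\Z)^{\times}$,
so the congruence $c^{3} \equiv r-a \bmod r^{2}$ has infinitely many positive solutions $c$.
All of them are admissible.

(ii)
Take $l$ as in Theorem \ref{primes} with $l \nmid c_{1} \cdots c_{k}$.
If $n$ is odd, then all the conditions of Proposition \ref{recipe} hold.
If $n$ is even, then the Chinese remainder theorem gives infinitely many $b_{0}$ with
\[
	b_{0} \equiv l^{m} \bmod N \quad \text{and} \quad c^{3}b_{0} \equiv 1-l \bmod l^{2}.
\]
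For each of them, $c_{0} = (1-c^{3}b_{0})/l$ is an integer prime to $b_{0}$ with $c_{0} \equiv 1 \bmod l$,
and again Proposition \ref{recipe} applies.

(iii)
We work over $\C$.
The curve $C$ has genus $(n-1)(n-2)/2 \geq 2$,
so $\Aut(C)$ is finite by Schwarz's theorem \cite[\S V.1]{FK}.
Let $R(C)$ be the set of all cross-ratios of four distinct branch points of $C \to C/G$,
where $G$ runs over the subgroups of $\Aut(C)$ with $C/G \simeq \PP^{1}$.
This set is finite and depends only on the isomorphism class of $C$.
The map $[X : Y : Z] \mapsto [X : Y]$ is the quotient by the $n$-th roots of unity acting on $Z$,
and it is branched at the roots of $F$.
So $R(C)$ contains the cross-ratio of $\theta, \omega\theta, \omega^{2}\theta, c_{1}\omega$,
where $\theta$ is the real cube root of $-a$.
The first three points are fixed, so this cross-ratio determines $c_{1}$.
Hence only finitely many $c_{1}$ give a curve isomorphic to $C$.
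\end{proof}

For a given $l$, the conditions (2) and (3) are decided
by raising finitely many elements of $\F_{l^{2}}$ to the power $(l^{2}-1)/n$.
Testing the primes $l \equiv -1 \bmod N$ in turn gives the algorithm mentioned in \S1.

\section{Proof of Theorem \ref{primes}}

We use two standard facts.
First, the extension of a number field obtained by adjoining an $e$-th root of one of its integers $u$
is unramified at the primes not dividing $eu$.
The second is the Chebotarev density theorem \cite[Ch.\ VII, (13.4)]{Neukirch}:
if $M/\Q$ is a finite Galois extension and $\sigma \in \Gal(M/\Q)$,
then there is a set of primes $l$ of positive density,
each lying below a prime $\mathfrak{l}$ of $M$ such that
\begin{equation} \label{Frobenius}
	\sigma(x) \equiv x^{l} \bmod \mathfrak{l} \quad \text{for all $x \in \mathcal{O}_{M}$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{primes}]
Let $r$ be a prime as in the definition of admissibility.
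Then $r \nmid N$, and $r$ remains prime in $\Z[\omega]$.
Let $S$ be the set of divisors of $D$ in $\Z[\omega]$ which are prime to $r$.
It is finite and stable under complex conjugation.
Let $E \subset \C$ be the splitting field of
\[
	(T^{N}-1)(T^{3}+a) \prod_{\delta \in S} (T^{n}-\delta) \in \Z[T].
\]
By the first fact, $r$ is unramified in $E$.

Let $\theta$ be the real cube root of $-a$, and put $\xi = \theta-c\omega$.
Since $a$ is not a cube, $T^{3}+a$ is irreducible over $\Q(\omega)$,
and the norm of $\xi$ from $\Q(\omega, \theta)$ to $\Q(\omega)$ is $-(c^{3}+a)$.
So $\xi$ is divisible by some prime $\mathfrak{r}$ of $E$ above $r$.
From
\[
	(\theta-c) \, \xi \, \overline{\xi} = -(c^{3}+a)
	\quad \text{and} \quad v_{\mathfrak{r}}(c^{3}+a) = 1,
\]
we get $v_{\mathfrak{r}}(\xi) = 1$ and $v_{\mathfrak{r}}(\overline{\xi}) = 0$.

Choose $\eta \in \C$ with $\eta^{n} = \xi$,
and let $M \subset \C$ be the Galois closure of $E(\eta)$ over $\Q$.
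As $\overline{\eta}^{\,n} = \overline{\xi}$,
the extension $E(\overline{\eta})/E$ is unramified at $\mathfrak{r}$.
Hence $T^{n}-\xi$ is an Eisenstein polynomial at any prime of $E(\overline{\eta})$ above $\mathfrak{r}$,
and so it is irreducible over $E(\overline{\eta})$.
Thus some $\tau \in \Gal(M/E(\overline{\eta}))$ sends $\eta$ to $\zeta\eta$, where $\zeta = e^{2\pi i/n}$.
Define $\sigma \in \Gal(M/\Q)$ by $\sigma(x) = \tau(\overline{x})$.
Then $\sigma$ acts on $E$ as complex conjugation, while
\[
	\sigma(\eta) = \overline{\eta}
	\quad \text{and} \quad
	\sigma^{2}(\eta) = \tau(\eta) = \zeta\eta.
\]

Let $l \nmid ND$ and $\mathfrak{l}$ satisfy \eqref{Frobenius}.
We check that $l$ has the required properties.
The $N$-th roots of unity are distinct modulo $\mathfrak{l}$ and are inverted by $\sigma$,
so $l \equiv -1 \bmod N$.

The $n$-th roots of each $\delta \in S$ lie in $E$, so they are fixed by $\sigma^{2}$,
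and their residues modulo $\mathfrak{l}$ lie in $\F_{l^{2}}$.
Every divisor of $D$ is an element of $S$ times a power of $r$.
In view of \eqref{rational}, this proves (2).

Finally, $\sigma$ fixes $\theta$, so the residue of $\theta$ lies in $\F_{l}$ and equals $t$.
The residue of $\xi$ is therefore $t-c\omega$, which is non-zero because $l \nmid c$.
Since
\[
	\xi^{(l^{2}-1)/n} = \eta^{l^{2}-1} \equiv \sigma^{2}(\eta)/\eta = \zeta \not\equiv 1 \bmod \mathfrak{l},
\]
it is not an $n$-th power in $\F_{l^{2}}$.
This proves (3).
\end{proof}

\section{Numerical examples of degrees $5$ and $8$}

In both examples, $k = 1$, $c = 1$, and $l \equiv -1 \bmod 6n$.
This congruence makes $\omega$ and $\sqrt{-3}$ into $n$-th powers in $\F_{l^{2}}$,
because $\omega^{3} = 1$ and $(\sqrt{-3})^{l-1} = -1$ there.
By \eqref{rational}, the condition (2) then holds whenever $D$ has no prime divisor $\equiv 1 \bmod 3$.
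The condition (5) serves only to provide points at the primes dividing $3a$.
To keep the coefficients small, we treat these primes directly.

\subsection{Degree $5$ with $a = 5$}

Here $D = 18$.
Take $l = 29$, so that $t = 7$.
The sixth power of a fifth power in $\F_{29^{2}}$ lies in $\F_{29}$,
whereas $(7-\omega)^{6} = -3-12\omega$ in $\F_{29^{2}}$.
So (3) holds.
Since $F(1, Y) = 1+Y+\cdots$ and $-29 \equiv 1 \bmod 15$,
Hensel's lemma solves $F(1, Y) = (-29)^{m}$ in $\Z_{3}$ and in $\Z_{5}$,
which gives points with $Z = (-1)^{m}$.
By Lemmas \ref{smooth}--\ref{global}, the curves
\[
	(X^{3}+5Y^{3})(X^{2}+XY+Y^{2}) = 29^{m}Z^{5} \qquad (m = 1, 2, 3, 4)
\]
are non-singular and violate the local-global principle.

\subsection{Degree $8$ with $a = 14^{2}$}

Here $D = 3 \cdot 197$.
Take $l = 191$, so that $t = 31$.
The norm of $31-\omega$ is $993 \equiv 38 \bmod 191$, a quadratic non-residue, so (3) holds.
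The pair $(b_{0}, c_{0}) = (383, -2)$ satisfies (4).
For odd $m$, we have $383/191^{m} \equiv 1 \bmod 96$,
so this number is an eighth power in $\Q_{2}$ and in $\Q_{3}$, which gives points with $Y = 0$.
The prime $7$ is covered by the first part of Lemma \ref{local}.
Hence the curves
\[
	(X^{3}+14^{2}Y^{3})(383X^{3}-382Y^{3})(X^{2}+XY+Y^{2}) = 191^{m}Z^{8} \qquad (m = 3, 5, 7)
\]
are non-singular and violate the local-global principle.

\end{document}
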